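\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\supp}{supp}

\title{Brunnian spanning 3-disks for the 2-unlink via a linking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the two-component unlink in $S^4$ bounds infinitely many pairwise non-isotopic Brunnian pairs of $3$-disks.
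\end{abstract}

\section{Introduction}

Fix two disjoint smooth $3$-disks $D_1,D_2\subset S^4$. Their boundaries $K_i=\partial D_i$ form the unlink $U_2$, and we write $D^{\mathrm{std}}=D_1\sqcup D_2$. We consider pairs of disjoint $3$-disks with boundary $U_2$, up to isotopy through such pairs. A pair is \emph{Brunnian} if it is not isotopic to $D^{\mathrm{std}}$, although each of its disks becomes isotopic rel boundary to the corresponding $D_i$ when the other component is forgotten. The exterior of $U_2$ is
\[
Y=S^1\times D^3\,\#\,S^1\times D^3,
\]
and $\pi_1Y$ is free on the meridians $t$ of $K_1$ and $u$ of $K_2$.

That there are infinitely many Brunnian pairs is the main theorem of Niu \cite{Niu26}, and was proved independently by Kim, Nahm and Tatsuoka \cite{KNT}. Both papers rest on the $W_3$ invariant of Budney and Gabai \cite{BG,BG2}, which is built from $\pi_5$ of a three-point configuration space. Niu uses the generalization in \cite{Niu25} together with the Dax invariant. Kim, Nahm and Tatsuoka pass through the splitting spheres of \cite{Tat} and quote the computations of $W_3$ in \cite{BG}.

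We replace $W_3$ by a linking number. Given a diffeomorphism $f$ of $S^1\times\R^3$, consider the $5$-manifold of pairs $(x,y)$ with $x$ vertically below $y$. The pairs for which $f(x)$ is vertically \emph{above} $f(y)$ generically form a surface, whose components are labelled by winding numbers around $S^1$. We take the linking number of the parts with two different labels. On our examples it is evaluated by Stokes' theorem.

The examples are the barbell diffeomorphisms (see Section~\ref{sec:inv} for the notation)
\[
\Phi_k=\Phi_{\B(t\nu_B\nu_R[t^{2k+1},u])}\in\pi_0\Diff(Y,\partial),\qquad k\ge1,
\]
where $[a,b]=aba^{-1}b^{-1}$.

\begin{theoremL}\label{thm:A}
There are homomorphisms $\Theta_k\colon\pi_0\Diff(Y,\partial)\to\R$, $k\geq 1$, with $\Theta_k(\Phi_l)=\pm\delta_{kl}$. In particular, the $\Phi_k$ have infinite order, are pairwise non-isotopic, and are linearly independent in the abelianization.
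\end{theoremL}

\begin{theoremL}\label{thm:B}
The pairs of spanning disks $\Phi_k(D^{\mathrm{std}})$, $k\ge1$, are Brunnian and pairwise non-isotopic.
\end{theoremL}

The proofs use only isotopy extension, the disk theorem, general position for arcs, and de Rham theory as in \cite{BT}. In particular, they do not assume that knotted $3$-balls exist. That theorem of \cite{BG} is reproved along the way.

\begin{remark}
In \cite{Niu26} the two theorems are stated for the words $t\nu_B\nu_Rtu^kt^{-1}$, with an invariant induced by $W_3$ in place of $\Theta_k$. We do not prove them for those words. Read with the conventions of \cite[\S2]{Niu25}, those words give the trivial mapping class of $Y$ (Proposition~\ref{prop:old}), so the family has to be changed.
\end{remark}

Several ideas are borrowed. Barbell diffeomorphisms and Lemmas~\ref{lem:beta} and~\ref{lem:trivial} are due to Budney and Gabai \cite[\S5]{BG}, \cite[\S2]{BG2}; we include proofs. They also compute $W_3$ through linking numbers of loci of aligned points. Our invariant is in the spirit of the equivariant triple intersection on two-point configuration spaces, which Watanabe \cite{Wat} applied to $4$-manifolds following March\'e and Lescop. The shape of our words comes from \cite{Niu26}. Branching along one component and forgetting some lifts of the other is a device from the proof of \cite[Theorem~4.2]{KNT}. What we add is the elementary form of the invariant and its direct evaluation.

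Section~\ref{sec:setup} moves the problem to $S^1\times\R^3$. Section~\ref{sec:inv} defines the invariant and the barbells. Sections~\ref{sec:A} and~\ref{sec:B} prove the two theorems.

\section{From spanning disks to diffeomorphisms of $S^1\times\R^3$}\label{sec:setup}

Let $I=[0,1]$. View $S^4$ as the unit sphere in $\mathbb C\times\R^3$, with coordinates $(\zeta,v)$. Let $D$ be the $3$-disk where $\zeta$ is real and non-negative, and let $K=\partial D$. The map $(\zeta,v)\mapsto(\arg\zeta/2\pi,\,v/|\zeta|)$ identifies $S^4\setminus K$ with
\[
M=\R/\Z\times\R^3,
\]
and the interior of $D$ with $\{0\}\times\R^3$. We write $\Diff_c(M)$ for the group of compactly supported diffeomorphisms, and $t$ for the positive generator of $\pi_1M$.

The double cover of $S^4$ branched along the unknot $K_2$ is again $S^4$, and $D_1$ lifts to two disjoint disks. By the disk theorem we may identify one of them with $D$, respecting the orientations of the ambient sphere and of the meridian $t$. Represent $\Phi\in\pi_0\Diff(Y,\partial)$ by a diffeomorphism of $S^4$ that is the identity near $U_2$. It acts trivially on $H_1(Y)$, so it has a unique lift $\widetilde\Phi$ that is the identity near $K$. Isotopies lift as well, and we obtain a homomorphism
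\begin{equation}\label{eq:lift}
\pi_0\Diff(Y,\partial)\longrightarrow\pi_0\Diff_c(M),\qquad\Phi\longmapsto\widetilde\Phi.
\end{equation}

\begin{lemma}\label{lem:disk}
If $f\in\Diff_c(M)$ and $f(D)$ is isotopic to $D$ through disks in $S^4$ with boundary $K$, then $f$ is isotopic in $\Diff_c(M)$ to a diffeomorphism that preserves $D$ setwise.
\end{lemma}

\begin{proof}
Let $E_r$, $r\in I$, be the isotopy. The direction in $\mathbb C$ in which $E_r$ leaves $K$ is a map $K\times I\to S^1$ that equals $1$ for $r=0,1$. Write it as $\exp(2\pi i\varphi)$, and extend $\varphi$ from $K\times I=\partial D^3\times I$ to $D^3\times I$ so that it is a constant integer on each end. The diffeomorphisms
\[
(\zeta,v)\longmapsto\bigl(\exp(-2\pi i\varphi(v,r))\,\zeta,\;v\bigr)
\]
are the identity for $r=0,1$, and they make each $E_r$ tangent to $D$ along $K$. Near $K$, each $E_r$ is now the graph of a function on $D$, which is zero for $r=0,1$. Cutting these functions off makes $E_r$ agree with $D$ near $K$. Now apply isotopy extension.
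\end{proof}

\section{The linking invariant and barbell diffeomorphisms}\label{sec:inv}

Put $e=(1,0,0)\in\R^3$ and $Z=\R^3/\Z e$. Then $M=Z\times\R$ has universal cover $\R^3\times\R$, and we also write $e$ for $(e,0)$. We call the last coordinate the \emph{height} and its direction \emph{vertical}. Let
\[
P=\{(x,y)\in M\times M:\ x=(z,s),\ y=(z,s'),\ s\le s'\}.
\]
This $5$-manifold is homotopy equivalent to $S^1$, and its boundary is the diagonal. Fix an orientation of $P$. For $f\in\Diff_c(M)$, let $\hat f$ be the lift to $\R^4$ that is the identity far from the axis $\R e$. Define
\[
F\colon P\to\R^4,\qquad F(x,y)=\hat f(y)-\hat f(x),
\]
where $x$ and $y$ are lifted to a common vertical line. Since $\hat f$ is injective and commutes with translation by $e$, the map $F$ is well defined and misses $ne$ for every integer $n\ne0$.

Choose a $3$-form $\tau$ on $\R^3$ with integral $1$, supported in $\{|z|\le\epsilon\}$ for some $\epsilon<1/2$. Pull it back to the half-space $\{s<0\}$ by $(z,s)\mapsto z/\tanh|s|$, and extend by zero. The result is a closed $3$-form $\omega$ on $\R^4\setminus\{0\}$, dual to the downward vertical ray. For $n\ge1$ set
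\[
\alpha_n=(F-ne)^*\omega.
\]
On $\supp\alpha_n$, the horizontal part of $F$ is within $\epsilon$ of $ne$. Hence these supports are pairwise disjoint and miss $\partial P$. They are also compact: there $f(y)$ is lower than $f(x)$, so $s'-s$ is bounded and one of $x,y$ lies in $\supp f$.

\begin{definition}
For $n\ge2$, let
\[
\theta_n(f)=\int_P\lambda\wedge\alpha_n,\qquad\text{where } d\lambda=\alpha_1.
\]
\end{definition}

Since $H^3(P)=H^2(P)=0$, a primitive $\lambda$ exists and its choice does not matter. The choice of $\tau$ does not matter either. Indeed, changing $\tau$ changes each of $\alpha_1,\alpha_n$ by the differential of a form whose support is compact and misses both $\partial P$ and the support of the other, so Stokes' theorem applies.

We will use a particular primitive. Fix a height $s_0$, and contract $P$ into $\partial P$ by moving $s$ and $s'$ linearly to $s_0$. Integrating $\alpha_1$ along this homotopy gives the \emph{cone primitive from height $s_0$}. It vanishes at every point whose track misses $\supp\alpha_1$, and in particular on $\partial P$.

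\begin{proposition}\label{prop:theta}
For $n\ge 2$, the map $\theta_n\colon\pi_0\Diff_c(M)\to\R$ is a well-defined homomorphism. If $f(D)=D$, then $\theta_n(f)=0$.
\end{proposition}

\begin{proof}
For an isotopy, the same formulas define $\alpha_1,\alpha_n,\lambda$ on $P\times I$. There $d(\lambda\wedge\alpha_n)=\alpha_1\wedge\alpha_n=0$, so the integrals over the two ends agree.

Given $f$ and $g$, isotope $g$ by conjugating with translations until the two supports have disjoint projections to $Z$. The form $\alpha_n$ and the cone primitive for $fg$ then agree with those for $f$ over the first projection, agree with those for $g$ over the second, and vanish elsewhere. Thus $\theta_n(fg)=\theta_n(f)+\theta_n(g)$.

If $f(D)=D$, then $\hat f$ preserves each slab $[m,m+1]\times\R^3$, $m\in\Z$. The first coordinate of $F$ is then at most $1$, so $\alpha_n=0$.
\end{proof}

We turn to barbells. Let $A$ be $D^3$ minus the interiors of two small disjoint round balls $b_B,b_R$. We view $A$ as two \emph{shells} $S^2\times I$, one around each ball, joined by a $1$-handle. The \emph{model barbell} is $N=A\times I$. It consists of two \emph{cuffs} $B,R\cong S^2\times D^2$, which are the shells times $I$, joined by a \emph{bar}. We call $b_B\times I$ and $b_R\times I$ the \emph{holes} of the cuffs. Functions and forms on $A$ are pulled back to $N$ without change of notation.

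Let $\gamma\colon I^2\to\operatorname{int}D^3\setminus b_R$ represent a generator of $\pi_2$ and be constant at the centre of $b_B$ near $\partial I^2$. Let $g_{r,s}$ be the flow, in time $r$, of the vector field
\[
\psi\bigl(z-\gamma(r,s)\bigr)\,\partial_r\gamma(r,s),
\]
where $\psi$ is a bump function equal to $1$ near the translate of $b_B$ centred at $0$. We take $b_B$ and $\supp\psi$ so small that this field vanishes near $b_R\cup\partial D^3$. Thus $g_{r,s}$ translates $b_B$ along $\gamma$. The \emph{barbell map}
\[
\beta\colon N\to N,\qquad\beta(z,s)=(g_{1,s}(z),s)
\]
is the identity near $\partial N$.

\begin{lemma}\label{lem:beta}
(i) After either hole is filled in, $\beta$ is isotopic to the identity rel a neighbourhood of the boundary.

(ii) Let $\kappa_B,\kappa_R$ be closed $2$-forms on $A$, each supported in the corresponding shell and with integral $\pm1$ over its core sphere. Then $\int_N\kappa_B\wedge\beta^*\kappa_R=\pm1$.
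\end{lemma}

\begin{proof}
(i) If $b_B$ is filled in, use the isotopy $(z,s)\mapsto(g_{r,s}(z),s)$. If $b_R$ is filled in, shrink $\gamma$ linearly to its base point.

(ii) We have $\kappa_B\wedge\kappa_R=0$, and the closed form $\beta^*\kappa_R-\kappa_R$ vanishes near $\partial N$. Up to sign, $\kappa_B$ is Poincar\'e dual to $J\times I$, where $J$ is an arc across the shell from $\partial b_B$ to $\partial D^3$. So the integral equals $\pm\int_{J\times I}\beta^*\kappa_R$. Extend $\kappa_R$ by zero over $b_B$, pull it back to the cube $J\times I^2$ by $(z,r,s)\mapsto g_{r,s}(z)$, and apply Stokes' theorem. The face $r=1$ contributes $\pm\int_{J\times I}\beta^*\kappa_R$. The face $z\in\partial b_B$ is a small translate of $\gamma$ and contributes $\pm1$. The other four faces map into $J$ and contribute nothing.
\end{proof}

Let $X$ be an oriented $4$-manifold. Embed the two filled cuffs, which are $4$-balls, disjointly and preserving orientation in a small ball about the base point. The complement of the unfilled cuffs has fundamental group $\pi_1X*\langle\nu_B,\nu_R\rangle$, where $\nu_B$ and $\nu_R$ pass once through the respective holes in the direction of $I$. Following \cite[\S2]{Niu25}, we write $\B(w)$ for an embedding $N\hookrightarrow X$ whose bar, read from $B$ to $R$, spells the word $w$. Extending $\beta$ by the identity gives $\Phi_{\B(w)}$. Homotopic arcs in a $4$-manifold are isotopic, so $w$ determines the embedding up to isotopy and a choice between two framings of the bar. Everything below holds for either framing.

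\begin{lemma}\label{lem:trivial}
If $\nu_B$ occurs in $w$ only at the start, or $\nu_R$ only at the end, then $\Phi_{\B(w)}$ is isotopic to the identity, with compact support in the interior of $X$.
\end{lemma}

\begin{proof}
A full turn of the cuff $B\cong S^2\times D^2$ in its $D^2$ factor multiplies $w$ on the left by $\nu_B^{\pm1}$. In the first case we may therefore remove $\nu_B$ from $w$, and assume that the bar misses the hole of $B$. Then Lemma~\ref{lem:beta}(i) applies. The second case is the same.
\end{proof}

The next proposition explains our change of family and is not used later.

\begin{proposition}\label{prop:old}
For every $k$, the class $\Phi_{\B(t\nu_B\nu_Rtu^kt^{-1})}\in\pi_0\Diff(Y,\partial)$ is trivial.
\end{proposition}

\begin{proof}
In $\B(a\nu_B\nu_Rc)$, the cuffs and the piece $\nu_B\nu_R$ of the bar lie in a small ball. Carrying this ball around a loop conjugates both $a$ and $c$ by that loop. Hence our barbell is isotopic to $\B(t\nu_B\nu_Ru^k)$. Position the latter so that $B$ is a thickened equator of the connected sum sphere $S$, its hole is the thickened northern hemisphere, and $R$ lies in the second summand. The bar runs around $t$ in the first summand, crosses $S$ at the north pole, and then stays in the second summand. Give $B$ half a turn in its $D^2$ factor, so that the southern hemisphere serves as its hole. The bar does not pass through this hole, except possibly at its very start, so Lemma~\ref{lem:trivial} applies.
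\end{proof}

\section{Proof of Theorem A}\label{sec:A}

The theorem follows from one computation in $M$.

\begin{proposition}\label{prop:main}
Let $n,q\ge3$ be odd, and let $f=\Phi_{\B(t\nu_B\nu_Rt^q)}\in\Diff_c(M)$. Then $\theta_n(f)=\pm\delta_{nq}$.
\end{proposition}

We first position the barbell so that its $I$ factor is vertical. Place the two shells side by side in a small ball in $Z$. Let a thin embedded $1$-handle leave the first shell, go once around $S^1$, pass into and out of the first shell, pass into and out of the second, go $q$ times around $S^1$, and end on the second shell. This is an immersion $\iota\colon A\to Z$ with four \emph{crossings}. Near each crossing we make the shell a flat slab and the $1$-handle a straight cylinder perpendicular to it. Choose $h\colon A\to\R$ equal to $0$ on the shells, and equal to $-2,2,-2,2$ on the $1$-handle near the successive crossings. Then
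\[
(z,s)\longmapsto(\iota(z),\,h(z)+s)
\]
embeds $N$ in $M$. The bar rises once through each hole, so this is $\B(t\nu_B\nu_Rt^q)$. Both framings occur, since we may give the $1$-handle of $A$ a full twist.

Lift $\iota$ to an embedding $A\subset\R^3$, and regard $N$ as $\{(z,h(z)+s):z\in A,\ s\in I\}\subset\R^4$. Then $\hat f$ acts by $\beta$ on each of the disjoint translates $N+me$, and is the identity elsewhere.

Only the first and last crossings will matter. We index them by $n=1$ and $n=q$ respectively. Take small open cubes $Q_1,Q_q\subset Z$ around them, with disjoint closures. The set $\iota^{-1}(Q_n)$ consists of an over-piece $O_n$ and an under-piece $V_n$, with $h(O_n)=h(V_n)+2$:
\[
\begin{array}{c|c|c}
n&O_n&V_n\\\hline
1&\text{a patch of the shell of }B&\text{a segment of the $1$-handle}\\
q&\text{a segment of the $1$-handle}&\text{a patch of the shell of }R
\end{array}
\]
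We call $O_n\times I$ and $V_n\times I$ the \emph{upper} and \emph{lower sheets}. A path in $A$ from $O_n$ to $V_n$ winds $n$ times around $S^1$. For small $\epsilon$ we have:
\begin{itemize}
\item[$(*)$] If $z,z'\in A$, $n\in\Z$ and $|z'-z-ne|\le\epsilon$, then $n\in\{0,\pm1,\pm q\}$. If also $n>0$ and $h(z')\le h(z)+1$, then $(z,z')\in O_n\times V_n$.
\end{itemize}
For $\epsilon=0$ this is the list of crossings, and it persists for small $\epsilon$ by compactness. We use such an $\epsilon$ to define $\omega$.

Let $P_0\subset P$ be the set of pairs that lie on a common vertical segment $\{z\}\times I$ of the barbell. Thus $P_0\cong A\times\{0\le s\le s'\le1\}$. For $n\in\{1,q\}$, let
\[
H_n=\bigl\{((z,s),(z,s'))\in P:\ z\in\overline{Q}_n,\ \ s\le h(O_n),\ \ s'\ge h(V_n)+1\bigr\}.
\]
These are the pairs over $\overline Q_n$ with $x$ no higher than the bottom of the upper sheet, and $y$ no lower than the top of the lower sheet.

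\begin{lemma}\label{lem:support}
Let $n\ge1$ be odd and $(x,y)\in\supp\alpha_n$. Then $n\in\{1,q\}$ and $(x,y)\in P_0\cup H_n$.
\end{lemma}

\begin{proof}
Lift $x,y$ to the vertical line over some $z\in\R^3$, and let $z_x,z_y$ be the horizontal parts of $\hat f(x),\hat f(y)$. Then $|z_y-z_x-ne|\le\epsilon$, and $\hat f(y)$ is lower than $\hat f(x)$. In particular, at least one of $x,y$ lies in a translate of $N$.

Suppose they lie in two different translates, say $x\in N$ and $y\in N+me$. By $(*)$ for $(z-me,z)$, the integer $m$ is odd. By $(*)$ for $(z_x,z_y-me)$, the even integer $n-m$ is zero. Since $x$ is below $y$, we get from $(*)$ that $n\in\{1,q\}$ and $(z-ne,z)\in O_n\times V_n$. So $x$ is in the lower sheet and $y$ is in the upper sheet, whence $(x,y)\in H_n$.

Otherwise only one translate is involved, say $N$, and $z,z_x,z_y\in A$. The height of $\hat f(x)$ is at most $h(z_x)+1$. This is clear if $x\in N$, and otherwise $\hat f(x)=x$ lies below $y\in N$. Likewise the height of $\hat f(y)$ is at least $h(z_y)$. So $(*)$ gives $n\in\{1,q\}$ and $(z_x,z_y)\in O_n\times V_n$. If $x,y\in N$, then $(x,y)\in P_0$. If $x\notin N$, then $z=z_x\in O_n$, so $y$ is in the upper sheet and $x$ is below that sheet. If $y\notin N$, then $z=z_y\in V_n$, so $x$ is in the lower sheet and $y$ is above that sheet. In the last two cases $(x,y)\in H_n$.
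\end{proof}

Next we find primitives on $P_0$. For $n\in\{1,q\}$, the segment of the $1$-handle at crossing $n$ separates $A$. Choose $\chi_n\colon A\to\R$ with $d\chi_n$ compactly supported in this segment, so that
\[
\chi_1=0\text{ on }B,\quad\chi_1=1\text{ on }R,\qquad\qquad\chi_q=1\text{ on }B,\quad\chi_q=0\text{ on }R.
\]
The patches $O_1$ and $V_q$ are copies of $\R^2\times I$. Pulling back bump $2$-forms of integral $\pm1$ from $\R^2$ gives forms $\kappa_B$ and $\kappa_R$ as in Lemma~\ref{lem:beta}(ii), supported in $O_1$ and $V_q$ respectively.

\begin{lemma}\label{lem:primitive}
For suitable signs of $\kappa_B,\kappa_R$, there are $2$-forms $\mu_n$ on $N\times N$, compactly supported in $(O_n\times I)\times(V_n\times I)$, with the following property. Let $\eta_1,\eta_q$ be the pullbacks of
\[
\sigma_1=\kappa_B(x)\,\chi_1(y)+\mu_1,\qquad\sigma_q=\chi_q(x)\,\kappa_R(y)+\mu_q
\]
under $\beta\times\beta\colon P_0\to N\times N$. Then $\alpha_n=d\eta_n$ on $P_0$ for $n\in\{1,q\}$.
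\end{lemma}

\begin{proof}
On $P_0$ we have $\alpha_n=(\beta\times\beta)^*\omega_n$, where $\omega_n$ is the pullback of $\omega$ to $N\times N$ under $(x,y)\mapsto y-x-ne$. By $(*)$, the closed form $\omega_n$ has compact support in
\[
(O_n\times I)\times(V_n\times I)\cong\R^3\times D^5.
\]
Here $\R^3$ is the product of the middle plane of the slab and the axis of the cylinder. The difference map sends it affinely onto an open box about $(0,-2)$ in $\R^3\times\{-2\}$, so $\omega_n$ has integral $\pm1$ over it. By the Poincar\'e lemma with compact supports, this integral identifies $H^3_c(\R^3\times D^5)$ with $\R$. The forms $\kappa_B(x)\wedge d\chi_1(y)$ for $n=1$, and $d\chi_q(x)\wedge\kappa_R(y)$ for $n=q$, are also closed and compactly supported there, with integral $\pm1$. Once the signs are matched, they differ from $\omega_n$ by some $d\mu_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
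If $n\ne q$, then $\alpha_n=0$ by Lemma~\ref{lem:support}. It remains to compute $\theta_q(f)$. We will use three facts, which follow from $(*)$ and the formulas for $\sigma_n$.
\begin{itemize}
\item[(a)] On $P_0\cap\supp\alpha_1$ we have $\beta(x)\in O_1\times I$ and $\beta(y)\in V_1\times I$.
\item[(b)] The form $\eta_1$ vanishes unless $\beta(x)\in O_1\times I$, and $\eta_q$ vanishes unless $\beta(y)\in V_q\times I$.
\item[(c)] Both $\eta_1$ and $\eta_q$ vanish where $\beta(x)$ and $\beta(y)$ lie over the same point of $A$.
\end{itemize}

\emph{Step 1: reduction to $\partial P_0$.} We claim that $H_q$ misses $\supp\alpha_1$. It misses $H_1$, so by Lemma~\ref{lem:support} we need only consider a pair in $H_q\cap P_0$. One point of such a pair lies on $A\times\partial I$ over $\overline Q_q$, and so is fixed by $\beta$. Thus (a) proves the claim.

Let $\lambda$ be the cone primitive from height $3/2$, which lies between the two sheets over $Q_q$. The contraction preserves $H_q$, so $\lambda=0$ on $H_q$. Also $\alpha_1\wedge\eta_q=0$, by (a) and (b). Lemmas~\ref{lem:support} and~\ref{lem:primitive} and Stokes' theorem now give
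\[
\theta_q(f)=\int_{P_0}\lambda\wedge d\eta_q=\int_{\partial P_0}\lambda\wedge\eta_q.
\]

\emph{Step 2: only one face contributes.} On the diagonal and over $\partial A$, we have $\eta_q=0$ by (c). On the face $y\in A\times\{1\}$ we have $\beta(y)=y$. By (b), $\eta_q$ is then supported over $V_q$, where this face lies in $H_q$ and $\lambda=0$.

The remaining face is $x\in A\times\{0\}$, on which $\beta(x)=x$. We identify it with $N$ by means of $y$. Over $\overline O_q$ it lies in $H_q$, so $\lambda=0$ there. Let $A'$ be the component of $A\setminus O_q$ that contains the shell of $B$, and put $N'=A'\times I$. On $N'$ we have $\eta_q=\beta^*\kappa_R$, while over the other component $\eta_q=0$. Therefore
\[
\theta_q(f)=\pm\int_{N'}\lambda\wedge\beta^*\kappa_R.
\]

\emph{Step 3: replacing $\lambda$ by $\eta_1$.} Let $C$ be the $2$-disk $A'\cap\overline O_q$. On $N'$ the form $\lambda-\eta_1$ is closed. Both $\lambda$ and $\eta_1$ vanish on $A'\times\{0\}$, which lies in the diagonal. Both vanish on $C\times I$, by Step~2 and (b). Integration along $I$ therefore gives $\lambda-\eta_1=d\xi$ with $\xi=0$ on $C\times I$. The rest of $\partial N'$ lies in $\partial N$, and there $\beta^*\kappa_R=\kappa_R=0$. By Stokes' theorem, $\int_{N'}d\xi\wedge\beta^*\kappa_R=0$.

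Finally, wherever $\beta^*\kappa_R\ne0$, the point $\beta(y)$ lies in $V_q\times I$. There $\chi_1=1$ and $\mu_1=0$, so $\eta_1=\kappa_B$. Since $\kappa_B$ is supported in $N'$, Lemma~\ref{lem:beta}(ii) gives
\[
\theta_q(f)=\pm\int_{N'}\eta_1\wedge\beta^*\kappa_R=\pm\int_N\kappa_B\wedge\beta^*\kappa_R=\pm1.\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:disk} and Proposition~\ref{prop:theta}, this already shows that the unknot $K$ has infinitely many non-isotopic spanning disks.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Using \eqref{eq:lift}, define $\Theta_k(\Phi)=\theta_{2k+1}(\widetilde\Phi)$. Let $q=2l+1$. Since $N$ is simply connected, the barbell defining $\Phi_l$ has two disjoint lifts to the branched cover, and $\widetilde\Phi_l$ is the product of their barbell diffeomorphisms.

The cover consists of two copies of $S^4$ cut along $D_2$, one of which contains $D$. Each letter $u^{\pm1}$ switches copies, so $t$ and $t^qut^{-q}u^{-1}$ lift to loops. The class of a lifted loop in $\pi_1M$ is its intersection number with $D$. This counts, with sign, the letters $t^{\pm1}$ that are read in the copy containing $D$. Hence the two lifted barbells in $M$ are
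\[
\B(t\nu_B\nu_Rt^q)\qquad\text{and}\qquad\B(\nu_B\nu_Rt^{-q}).
\]
The second gives the trivial class, by Lemma~\ref{lem:trivial}. Proposition~\ref{prop:main}, applied to the first, gives $\Theta_k(\Phi_l)=\pm\delta_{kl}$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\Phi_0=\mathrm{id}$, and suppose that $\Phi_k(D^{\mathrm{std}})$ is isotopic to $\Phi_l(D^{\mathrm{std}})$ for some $k>l\ge0$. Let $\Psi=\Phi_l^{-1}\Phi_k$. Then $\Psi(D_1)$ is isotopic to $D_1$ through disks that have boundary $K_1$ and miss $K_2$. This isotopy lifts to an isotopy from $\widetilde\Psi(D)$ to $D$ through disks with boundary $K$. By Lemma~\ref{lem:disk} and Proposition~\ref{prop:theta}, $\Theta_k(\Psi)=0$. But Theorem~\ref{thm:A} gives $\Theta_k(\Psi)=\pm1$. So the pairs are pairwise non-isotopic, and none is standard.

Forgetting either component of $U_2$ kills $t$ or $u$, and hence kills $[t^{2k+1},u]$. The letter $\nu_R$ then occurs only at the end of the word. By Lemma~\ref{lem:trivial}, for each $i$ the diffeomorphism $\Phi_k$ of $S^4$ is isotopic to the identity rel a neighbourhood of $K_i$. Thus $\Phi_k(D_i)$ is isotopic to $D_i$ rel boundary, and the pair is Brunnian.
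\end{proof}

\begin{remark}
The same argument recovers the theorem of \cite{KNT} for $m$ components. With meridians $t,u_2,\dots,u_m$, put $c_1=t^{2k+1}$ and $c_j=[c_{j-1},u_j]$, and use $\B(t\nu_B\nu_Rc_m)$. Forgetting any component kills $c_m$. Branch along the last component, and keep only the lifts of the other disks that lie in one copy of $S^4$. The lifted barbells are $\B(t\nu_B\nu_Rc_{m-1})$ and the trivial $\B(\nu_B\nu_Rc_{m-1}^{-1})$, so induction on $m$ applies.
\end{remark}

\end{document}
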